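# The VC Dimension of Insertion, Deletion, and Edit-Distance Balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many sequences can be shattered by the error balls of synchronization channels. For insertion balls, this is the Vapnik–Chervonenkis (VC) dimension of the classifiers that test for a hidden subsequence of length $k$. DiCicco and Reichman determined this dimension up to a constant factor for long binary inputs. We give an asymptotic formula that holds over every fixed alphabet, whenever $k$ and the radius $t$ both grow. It shows that the counting bound $k\log q$ is asymptotically attained, and it identifies the input length at which this happens. We then prove that edit-distance balls of radius $t$ have VC dimension $\Theta(t\log t)$, regardless of the alphabet and of the sequence lengths. Finally, we show that deletion balls also attain the counting bound.

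## I. Introduction

A hidden sequence $Y$ of length $k$ divides the sequences of length $k+t$ into two groups: those that arise from $Y$ by $t$ insertions and those that do not. We ask the following question. How large can a set of sequences be if each of its subsets is cut out by some choice of $Y$? The answer is the VC dimension of the family of insertion balls. Over an alphabet of size $q$, we denote it by $V_q(k,t)$.

Our main result is that, for fixed $q$ and $\min\{k,t\}\to\infty$,

$$V_q(k,t)=(1+o(1))\min\{\,kH_q(t/k),\ t\log t\,\}.\tag{1}$$

Here logarithms are binary, and $H_q(\delta)$ is the largest entropy of a distribution on $\{0,\dots,q-1\}$ with mean at most $\delta$. In particular, for binary sequences the dimension is $(1-o(1))k$ once the inputs have length $3k/2$. There are only $2^k$ hidden sequences, so the constant cannot be improved. Before turning to the proof, we describe the context of (1).

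The VC dimension governs the number of labeled examples needed to learn a classifier [3], [9], and it bounds one-way communication from below [11]. Golovnev, Göös, Reichman, and Shinkar [8] determined it, up to lower-order terms, for classifiers that test for a *contiguous* pattern. In that setting it is at most roughly the logarithm of the input length. The learnability of subsequence tests was studied by Matsumoto and Shinohara [16], and that of edit-distance balls by de la Higuera, Janodet, and Tantini [5].

The closest earlier work is by DiCicco and Reichman [4]. They showed that binary subsequence classifiers of length $k$ have VC dimension $\Theta(k)$ when the input length is a suitable multiple of $k$. They also treated the dual family of supersequence classifiers. Their bounds fix the order of growth but not the leading constant. We determine the constant for both families, and for the first family we also determine the dependence on the input length.

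The second term in (1) does not involve $k$, and this phenomenon extends beyond insertions. We prove that balls of radius $t$ in the full edit metric have VC dimension $\Theta(t\log t)$, although their centers may be arbitrarily long. We are not aware of an earlier determination of this order.

Section II contains the problem setup, notation, and some basic claims. In Section III we prove (1) and discuss special cases. Section IV treats edit-distance balls. Section V treats deletion balls and gives applications. Section VI concludes the paper.

## II. Preliminaries

### A. Problem Setup

Let $\Sigma=\{0,\dots,q-1\}$ with $q\ge2$. We write $Y\preceq X$ if $Y$ is a subsequence of $X$. The insertion ball of radius $t$ centered at $Y\in\Sigma^k$ is

$$I_t(Y)=\{X\in\Sigma^{k+t}:Y\preceq X\}.$$

A family of sets *shatters* a finite set $S$ if every subset of $S$ is the intersection of $S$ with a member of the family. Its VC dimension is the largest size of a shattered set. Thus $V_q(k,t)$ is the VC dimension of $\{I_t(Y):Y\in\Sigma^k\}$. For $q=2$, this family is the class $\mathcal H_k^{k+t}$ of [4].

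**Example 1.** Let $X_1=010010100$ and $X_2=010100100$. The sequence $00101010$ is a subsequence of neither. The sequence $01001010$ is a subsequence of $X_1$ only, $01010010$ of $X_2$ only, and $01010100$ of both. Hence $V_2(8,1)\ge2$.

### B. Notation

Juxtaposition denotes concatenation, $X^m$ is the concatenation of $m$ copies of $X$, and $X[i..j]$ is the block of $X$ in positions $i,\dots,j$. We put $[m]=\{1,\dots,m\}$. The *greedy embedding* of $Y$ into $X$ matches each symbol of $Y$ to the earliest available position. It succeeds exactly when $Y\preceq X$.

Let $P=01\cdots(q-1)$. The *cost* $c(U)$ of a sequence $U$ is the least $m$ with $U\preceq P^m$.

The function $H_q$ is continuous, concave, and nondecreasing. It equals $\log q$ exactly when $\delta\ge(q-1)/2$, and $H_q(\delta)=\delta\log(1/\delta)+O(\delta)$ as $\delta\to0$. We set $H_q(\infty)=\log q$.

The constructions for large $k$ use the parameters

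$$L=\log k,\qquad W=\lceil L^2\rceil,\qquad r=\lfloor\tfrac12\log_qk\rfloor.$$

Implied constants may depend on $q$, except in Lemma 5 and Section IV, where they are absolute.

### C. Basic Claims

**Claim 1.** *Let $a,b$ be symbols.*

1. *We have $aU\preceq aV$ if and only if $U\preceq V$. If $a\ne b$, then $aU\preceq bV$ if and only if $aU\preceq V$. The same statements hold for last symbols.*
2. *If $UU'\preceq VV'$ and $U\not\preceq V$, then $bU'\preceq V'$, where $b$ is the last symbol of $U$. In particular, if $UU'\preceq VaV'$ and $U\not\preceq V$, then $U'\preceq V'$.*

*Proof:* The first part follows from the greedy embedding. In the second part, no embedding can match the last symbol of $U$ inside $V$. ∎

**Claim 2.** *If $U\preceq V$, then $c(U)\le c(V)$. For all $U$ and $V$,*

$$c(U)+c(V)-1\le c(UV)\le c(U)+c(V),$$

*with equality on the right if $U$ ends in $q-1$.*

*Proof:* Monotonicity and the upper bound are immediate. The greedy embedding of a nonempty $U$ into $PP\cdots$ ends in the $c(U)$-th copy of $P$. It exhausts that copy if $U$ ends in $q-1$. The remaining statements follow. ∎

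The next claim is an entropy form of the classical bound on deletion balls (see [10]).

**Claim 3.** *A sequence $X\in\Sigma^{k+t}$ has at most $2^{kH_q(t/k)}$ subsequences of length $k$.*

*Proof:* Embed a subsequence $Y$ greedily. Before step $j$, list the symbols in the order of their first appearance in the unused suffix of $X$. Let $d_j\in\{0,\dots,q-1\}$ be the rank of the $j$-th symbol of $Y$ in this list. The numbers $d_j$ determine $Y$. Step $j$ skips at least $d_j$ positions, so $\sum_jd_j\le t$. For a uniformly random subsequence $Y$, subadditivity of entropy and concavity give

$$H(Y)\le\sum_jH_q(\mathbb E\,d_j)\le kH_q(t/k).\qquad∎$$

## III. The Dimension of Insertion Balls

**Theorem 4.** *Fix $q\ge2$. As $\min\{k,t\}\to\infty$,*

$$V_q(k,t)=(1+o(1))\min\{\,kH_q(t/k),\ t\log t\,\}.$$

The two terms reflect different limitations. The first counts the centers whose balls contain a given input. The second arises because two inputs in a common ball can be aligned with few edits, so a center has few places at which to tell them apart.

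### A. Proof

We first outline the argument. Claim 3 gives one upper bound, and Lemma 5 gives the other. For $t=o(k)$, Lemma 6 supplies a matching explicit construction.

The range $t=\Omega(k)$ is harder, because nearly all of the information in the center must be usable. We cut the center into short windows and group the windows into frames. An input can test one window in each frame for one forbidden value. Lemma 7 shows that such restricted tests suffice to shatter almost one point per bit. Lemma 8 combines the tests of different frames at negligible cost in length, and Lemma 9 assembles the construction.

The proof of the first lemma splits sequences according to their first symbol. Levenshtein used this device to count common supersequences [14]. As in the work of Sala, Gabrys, Schoeny, and Dolecek [17], the recursion closes only when the sequences are allowed to have different lengths.

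**Lemma 5.** *For all $q$ and $k$, we have $V_q(k,t)\le t\log t+O(t\log\log t)$ as $t\to\infty$.*

*Proof:* A *state* consists of an integer $k\ge0$, a sequence $X_0$ with $|X_0|\ge k$, and sequences $X_1,\dots,X_m$ of arbitrary lengths. Its *slack* is $|X_0|-k$. The *weight* of $X_i$ is $\max\{0,|X_i|-k+1\}$, and the weight of the state is the sum of these numbers over $i\ge1$.

The *pattern* of $Y$ is the set $\{i\ge1:Y\preceq X_i\}$. We count the patterns of those $Y\in\Sigma^k$ that satisfy $Y\preceq X_0$. Let $N(t,\Phi)$ be the largest such count over all states of slack at most $t$ and weight at most $\Phi$. Then $N(t,0)=1$, and we put $N(-1,\Phi)=0$.

We claim that, for $\Phi\ge1$,

$$N(t,\Phi)\le\sum_{e=0}^t\bigl[N(t-e,\Phi-1)+N(t-e-1,\Phi)\bigr].\tag{2}$$

Discard the sequences of weight zero. We may assume that some sequence remains. Let $U$ be the longest common prefix of $X_0$ and the remaining sequences, and write $X_i=UX_i'$. Write $Y=Y'Y''$, where $Y'$ is the longest prefix of $Y$ with $Y'\preceq U$. Then $Y\preceq X_i$ if and only if $Y''\preceq X_i'$.

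Put $e=|U|-|Y'|$, so that $Y''$ has length $k'=k-|U|+e$. Since $Y''\preceq X_0'$, we have $0\le e\le t$. For fixed $e$, the state $(k';X_0',X_1',\dots)$ has slack at most $t-e$, and no weight has increased.

If $k'=0$, there is only one pattern. Otherwise $X_0'$ begins with some symbol $a$. By the maximality of $U$, some $X_j'$ does not begin with $a$. There are two cases.

- If $Y''$ begins with $a$, remove the first symbol of $X_j'$, if there is one. The pattern is unchanged, and the weight is now at most $\Phi-1$.
- If $Y''$ does not begin with $a$, remove the first symbol of $X_0'$. The result still contains $Y''$, and the slack is now at most $t-e-1$.

This proves (2).

Fix $0<z<1/2$. Induction on $t+\Phi$ gives $N(t,\Phi)\le z^{-t}(1-2z)^{-\Phi}$. Indeed, under the induction hypothesis, the right side of (2) is at most this quantity multiplied by $\sum_{e\ge0}z^e\bigl((1-2z)+z\bigr)=1$.

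Now suppose that $X_0,\dots,X_{d-1}\in\Sigma^{k+t}$ are shattered, with $d\ge2$. The balls containing $X_0$ produce $2^{d-1}$ patterns. Taking $\Phi=(d-1)(t+1)$ and $z=1/(2d)$ gives

$$2^{d-1}\le(2d)^t\,3^{t+1}.$$

Thus $d\le t\log d+O(t)$, which implies the lemma. ∎

The next construction realizes Littlestone's shattered set for sparse disjunctions [15] inside an alternating sequence. Example 1 is based on it.

**Lemma 6.** *If $G$ and $\rho$ are positive integers with $G2^{\rho+1}\le k$ and $G+2^{\rho-1}\le t$, then $V_q(k,t)\ge G\rho$.*

*Proof:* Let $n=k+G$, and let $b_1\cdots b_n$ be an alternating binary sequence. Assign distinct even positions $p(g,S)\le G2^{\rho+1}$ to the pairs with $g\in[G]$ and $S\subseteq[\rho]$.

Given $S_1,\dots,S_G\subseteq[\rho]$, obtain a center $Y$ by deleting the positions in $Z=\{p(g,S_g):g\in[G]\}$. This center has length $k$ and ends in $b_n$.

For $(g,j)\in[G]\times[\rho]$, let $F=\{p(g,S):j\in S\}$. Obtain $X_{g,j}$ from $b_1\cdots b_{n-2}$ by doubling the symbol $b_{p-1}$ for each $p\in F$. We show that $Y\preceq X_{g,j}$ if and only if $Z\cap F\ne\emptyset$, that is, if and only if $j\in S_g$.

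Suppose that $p\in Z\cap F$. Match the symbols of $Y$ before position $p$ to their originals, and match $b_{p+1}$ to the extra copy of $b_{p-1}$. The rest of $Y$ is a subsequence of $b_{p+2}\cdots b_n=b_p\cdots b_{n-2}$, so it also fits.

Suppose that $Z\cap F=\emptyset$, and embed $Y$ greedily into $X_{g,j}b_{n-1}b_n$. We claim that each retained symbol $b_m$ is matched to its original. This is clear for $m=1$. For $m>1$, the preceding retained position is $m-1$ or $m-2$. In the first case, at most a copy of $b_{m-1}$ lies between the two originals. In the second case, $m-1\in Z$, so neither $m-1$ nor $m$ is in $F$, and only $b_{m-1}$ lies between them. Since $b_{m-1}\ne b_m$, the claim follows by induction. The embedding therefore uses the final symbol $b_n$, so $Y\not\preceq X_{g,j}$.

Finally, $|X_{g,j}|=n-2+2^{\rho-1}\le k+t$. We pad it to length $k+t$ with copies of $1-b_n$. By Claim 1, this changes no containment. ∎

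For the range $t=\Omega(k)$, consider an array of $K$ *frames*, each consisting of $W$ *cells*. A *filling* assigns to each cell a value from a set $\mathcal W$. A *list* is a set of pairs (cell, value) that contains at most one pair from each frame. A filling *meets* a list if it agrees with at least one of its pairs.

**Lemma 7.** *Fix $\gamma>0$ and let $k$ be large. Suppose that $k^\gamma\le|\mathcal W|\le\sqrt k\le K\le k$. Then there is a family of at least*

$$KW\bigl(\log|\mathcal W|-O(\log L)\bigr)$$

*lists such that every subfamily is exactly the set of lists met by some filling.*

The proof is given in the Appendix. The next lemma uses runs as separators, in the manner of the alignment gadgets of [1], [2]. The separators must be short here, and we control their length by the cost.

**Lemma 8.** *Let $Z=0^s1$ with $s\ge1$. Suppose that each of $U_1,\dots,U_K$ ends in a nonzero symbol, and that $c(V_j)\le c(U_j)+s-2$ for all $j$. Then*

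$$U_1Z\cdots U_KZ\preceq V_1Z\cdots V_KZ$$

*if and only if $U_j\preceq V_j$ for every $j$.*

*Proof:* One direction is clear. For the other, put $Y_j=U_jZ\cdots U_KZ$ and $X_j=V_jZ\cdots V_KZ$, and let $Y_{K+1}$ and $X_{K+1}$ be empty.

Since $c(Z)=s$, Claim 2 shows that both $U_jZ$ and $ZU_j$ have larger cost than $V_j$. Both end in a nonzero symbol, so neither is a subsequence of $V_j0^s$. Claim 1 now gives

$$Y_j\preceq X_j\ \Rightarrow\ Y_{j+1}\preceq X_{j+1},\qquad ZY_j\preceq X_j\ \Rightarrow\ ZY_{j+1}\preceq X_{j+1}.$$

By the second implication, $ZY_j\preceq X_j$ never holds, since it fails for $j=K+1$.

Assume that $Y_1\preceq X_1$ and that $U_j\not\preceq V_j$ for some $j$. The first implication gives $Y_j\preceq X_j$. Since $U_j\not\preceq V_j0^s$, Claim 1 gives $ZY_{j+1}\preceq X_{j+1}$, a contradiction. ∎

**Lemma 9.** *Fix $\gamma>0$ and let $k$ be large. Let $\mathcal W\subseteq\Sigma^r$ be a set of at least $k^\gamma$ sequences, all ending in $q-1$ and all of the same cost $\tau$. There is a constant $\kappa=\kappa(q)$ such that, if $k+t\ge q\tau k/r+\kappa k/L^2$, then*

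$$V_q(k,t)\ge\frac kr\bigl(\log|\mathcal W|-O(\log L)\bigr).$$

*Proof:* We first need a sequence that rejects a single window. Such nearly universal sequences were studied in [6], and the following simple one suffices. For $\sigma=\sigma_1\cdots\sigma_r\in\mathcal W$, let $Q_j$ list the symbols other than $\sigma_j$ in increasing order. Put

$$T(\sigma)=Q_1Q_1\sigma_1\ Q_2Q_2\sigma_2\ \cdots\ Q_{r-1}Q_{r-1}\sigma_{r-1}\ Q_rQ_r.$$

Then $|T(\sigma)|<2qr$ and $c(T(\sigma))\le3r$.

The greedy embedding of $\sigma$ uses the displayed symbols $\sigma_1,\dots,\sigma_{r-1}$ and then fails. Every other $\omega\in\Sigma^r$ is a subsequence of $T(\sigma)$. To see this, let $i$ be the first index with $\omega_i\ne\sigma_i$. Match the earlier symbols to the displayed ones, and match $\omega_i$ in the first copy of $Q_i$. For $i\le j<r$, match $\omega_{j+1}$ in the block formed by the second copy of $Q_j$ and $\sigma_j$. This block contains every symbol.

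Next, represent a frame filled with $w_1,\dots,w_W\in\mathcal W$ by $U=w_1\cdots w_W$. By Claim 2, $c(U)=\tau W$. For $i\in[W]$ and $\sigma\in\mathcal W$, define

$$V(i,\sigma)=P^{\tau(i-1)}\,T(\sigma)\,P^{\tau(W-i)}.$$

We claim that

$$U\preceq V(i,\sigma)\iff w_i\ne\sigma.\tag{3}$$

If $w_i\ne\sigma$, embed each window in its own part. Suppose instead that $w_i=\sigma$ and $U\preceq V(i,\sigma)$. In the greedy embedding, the first $i-1$ windows exhaust $P^{\tau(i-1)}$. Since $\sigma\not\preceq T(\sigma)$, Claim 1 gives

$$(q-1)\,w_{i+1}\cdots w_W\preceq P^{\tau(W-i)}.$$

The left side has cost $1+\tau(W-i)$, so this is impossible. This proves (3).

Now let $s=3r+1$, $Z=0^s1$, and $K=\lfloor k/(rW+3r+2)\rfloor$. Take the lists supplied by Lemma 7.

- A filling, with frames $U_1,\dots,U_K$, gives the center $Y=U_1Z\cdots U_KZ$.
- A list gives the input $X=V_1Z\cdots V_KZ$. Here $V_j=V(i,\sigma)$ if the list pairs cell $i$ of frame $j$ with $\sigma$, and $V_j=P^{\tau W}$ if it has no pair in that frame.

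In both cases $c(V_j)\le\tau W+s-2$. By Lemma 8 and (3), $Y\not\preceq X$ exactly when the filling meets the list. The inputs are therefore shattered.

It remains to adjust the lengths. Append the same number of ones to all centers and inputs, so that the centers have length $k$. This number is $O(L^3)$. Each input then has length at most

$$K\bigl(q\tau W+2qr+3r+2\bigr)+O(L^3)\le q\tau k/r+O(k/L^2).$$

Pad the inputs with zeros to length $k+t$. The centers end in $1$, so Claim 1 shows that neither operation changes any containment. Since $KW=(k/r)(1-O(1/W))$, Lemma 7 gives the stated bound. ∎

We now prove Theorem 4.

*Proof:* If $d$ inputs are shattered, then at least $2^{d-1}$ centers are subsequences of the first one. Claim 3 gives $d\le kH_q(t/k)+1$. Together with Lemma 5, this proves the upper bound.

For the lower bound, we may pass to a subsequence along which $t/k\to\delta\in[0,\infty]$.

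Suppose that $\delta=0$. Apply Lemma 6 with

$$\rho=\left\lfloor\log\min\left\{\frac k{2t},\frac t{\log t}\right\}\right\rfloor,\qquad G=t-2^{\rho-1}.$$

It gives $V_q(k,t)\ge(1-o(1))\,t\min\{\log(k/t),\log t\}$. This suffices, because $kH_q(t/k)=(1+o(1))\,t\log(k/t)$.

Suppose that $\delta>0$, and fix $0<\eta<\eta'<\delta$. Take a distribution of mean at most $\eta$ and entropy $H_q(\eta)$. Its typical sequences give at least $2^{r(H_q(\eta)-o(1))}$ vectors $(d_1,\dots,d_{r-1})\in\Sigma^{r-1}$ with $\sum_jd_j\le\eta'r$. To each vector associate $\omega\in\Sigma^r$ by

$$\omega_0=q-1,\qquad\omega_j=\omega_{j-1}+1+d_j\bmod q\quad(1\le j<r),\qquad\omega_r=q-1.$$

The greedy embedding of $\omega=\omega_1\cdots\omega_r$ into $PP\cdots$ ends at position $q\,c(\omega)\le(1+\eta')r+q$.

There are at most $r$ possible costs. Hence some cost $\tau$ is shared by a set $\mathcal W$ of these sequences with $\log|\mathcal W|\ge r(H_q(\eta)-o(1))$. Since $q\tau/r\le1+\eta'+o(1)$, Lemma 9 applies for large $k$. It gives $V_q(k,t)\ge k(H_q(\eta)-o(1))$. Letting $\eta\to\delta$ completes the proof. ∎

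### B. Corollaries

The first corollary determines the constant for the subsequence classifiers of [4].

**Corollary 10 (Long inputs).** *If $t\ge(q-1)k/2$, then $V_q(k,t)=(1-o(1))\,k\log q$ as $k\to\infty$. If $t\ge qk$, then*

$$k\log q-O\!\left(\frac{k\log\log k}{\log k}\right)\le V_q(k,t)\le k\log q.$$

*Proof:* The first statement follows from Theorem 4. For the second, some cost $\tau\le r$ is shared by at least $q^{r-1}/r$ sequences of length $r$ ending in $q-1$. Apply Lemma 9 to these sequences. The upper bound counts the centers. ∎

The threshold in the first statement is sharp, since $H_q(\delta)<\log q$ for $\delta<(q-1)/2$. For shorter inputs, the two terms in (1) change places near $t=\sqrt k$.

**Corollary 11 (Polynomial radius).** *For fixed $0<\alpha<1$ and $t=\lfloor k^\alpha\rfloor$,*

$$V_q(k,t)=(1+o(1))\min\{\alpha,1-\alpha\}\,t\log k.$$

## IV. Edit-Distance Balls

So far we have allowed insertions only. We now let $\operatorname{ed}(X,Y)$ be the least number of insertions, deletions, and substitutions that transform $X$ into $Y$. We put

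$$B_t(Y)=\{X\in\Sigma^*:\operatorname{ed}(X,Y)\le t\}.$$

The greedy embedding is no longer available, but the order of the dimension is unchanged.

**Theorem 12.** *For every alphabet with at least two symbols, the family $\{B_{t'}(Y):Y\in\Sigma^*,\ 0\le t'\le t\}$ has VC dimension at least $(1-o(1))\,t\log t$ and at most $O(t\log t)$ as $t\to\infty$. The lower bound already holds for the balls of radius exactly $t$.*

The upper bound rests on the following count. Its proof uses the diagonal structure of the edit-distance table, due to Ukkonen [18], and the idea of sliding along common prefixes, as in the algorithm of Landau and Vishkin [13].

**Lemma 13.** *Let $d,t\ge1$, and let $X_0,\dots,X_d$ be arbitrary sequences. As $Y$ ranges over $B_t(X_0)$, the vector*

$$\bigl(\min\{\operatorname{ed}(Y,X_i),t+1\}\bigr)_{i\in[d]}$$

*takes at most $(\kappa d^2t^7)^t$ values, where $\kappa$ is an absolute constant.*

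*Proof:* We give each $Y$ a short description from which the vector can be recovered.

Extend each $X_i$, $i\ge1$, by infinitely many copies of a new symbol. Put $D_i(j,m)=\operatorname{ed}(Y[1..j],X_i[1..m])$. We use three standard facts:

- $D_i(j,m)\ge|j-m|$.
- Horizontally or vertically adjacent entries differ by at most one.
- $D_i(j+1,m+1)\ge D_i(j,m)$, with equality if $Y[j+1]=X_i[m+1]$.

*Column $j$* is the collection of all values $\min\{D_i(j,m),t+1\}$. The last column determines the required vector.

Call $(i,m)$ *active* in column $j$ if $D_i(j,m)\le t$ and neither neighbor $D_i(j,m\pm1)$ is smaller, where the neighbor $m-1$ is ignored for $m=0$. The column determines its active pairs. An *event* is an active pair with $Y[j+1]\ne X_i[m+1]$.

*Counting events.* Let $(i,m)$ be active in column $j$, with value $v$. Then $D_i(j,m+1)\ge v$. Also $D_i(j+1,m)\ge v$. For $m\ge1$ this follows from $D_i(j+1,m)\ge D_i(j,m-1)$, and for $m=0$ it is immediate.

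At an event, the usual recurrence therefore gives $D_i(j+1,m+1)=v+1$. Values never decrease along a diagonal, so each triple $(i,m-j,v)$ occurs in at most one event. The number of events is thus at most

$$E=d(2t+1)(t+1).$$

If the two symbols agree instead, then $D_i(j+1,m+1)=v$ and $D_i(j+1,m+2)\ge D_i(j,m+1)\ge v$. Hence $(i,m+1)$ is active in column $j+1$.

*Dividing the script into steps.* Fix a left-to-right script of copies, insertions, deletions, and substitutions that transforms $X_0$ into $Y$ with at most $t$ edits. Suppose that it has consumed a prefix of $X_0$ and produced $Y[1..j]$. Let $U$ be the longest prefix of the rest of $X_0$ that is also a prefix of $X_i[m+1..\infty]$ for every active pair $(i,m)$.

- If $|U|\le4t$, a *short step* performs the next operation of the script.
- If $|U|>4t$, write $U=U_1U_2$ with $|U_2|=2t$. A *long step* runs the script until $U_1$ has been consumed.

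The *charge* of a step is the number of edits it performs. We show that, given the current column and the current position in $X_0$, a step of charge $e$ has at most $\beta^e$ possible outcomes, where $\beta=O(dt^4)$. An outcome consists of the new value of $j$, the new column, and the new position in $X_0$.

Consider a short step. A copy has one outcome. For an edit, it suffices to know its type and, if it produces a symbol, to which of the symbols $X_i[m+1]$ with $D_i(j,m)\le t$ that symbol is equal. There are at most $d(2t+1)$ such symbols, so there are $O(dt)$ outcomes.

Consider a long step that produces $Y'$, of length $\ell$. Then $\bigl|\ell-|U_1|\bigr|\le e$, so $t<\ell\le|U|-t$. We have

$$D_i(j+\ell,m')=\min_{m\le m'}\bigl\{D_i(j,m)+\operatorname{ed}(Y',X_i[m+1..m'])\bigr\}.$$

Suppose that this value is at most $t$, and choose a minimizer $m$ with the smallest $D_i(j,m)$. Since $\ell>t$, we have $m<m'$. The pair $(i,m)$ is active, because a neighbor with a smaller entry would also be a minimizer. Moreover $|m'-m-\ell|\le t$, so $X_i[m+1..m']$ is a prefix of $U$.

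The new column is therefore determined by the old column, by $\ell$, and by the numbers

$$h(u)=\operatorname{ed}(Y',U[1..u])-|u-\ell|,\qquad|u-\ell|\le t.$$

Since $\operatorname{ed}(Y',U_1)\le e$, the triangle inequality gives $0\le h\le2e$. The function $h$ is nondecreasing up to $\ell$ and nonincreasing afterwards. Hence each of the sets $\{u:h(u)\ge v\}$, $1\le v\le2e$, is an interval. This leaves at most $(2e+1)(2t+1)^{4e}\le\beta^e$ outcomes.

*Counting steps.* Call a step *quiet* if it has charge zero and no event occurs during it. At most $t+E$ steps are not quiet.

A succession of quiet steps cannot pass the end of the sequence $U$ with which it starts. Indeed, either $X_0$ ends there, or some active pair disagrees with $X_0$ at the next symbol. In the latter case, that pair remains active along its diagonal while $U$ is copied, and copying one more symbol would cause an event.

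Each quiet step consumes at least one symbol, and a long step leaves only $2t$ symbols of $U$. So at most $4t$ quiet steps are consecutive. The total number of steps is at most

$$R=(4t+1)(t+E+1)=O(dt^3).$$

To describe $Y$, give the step number of each edit and the outcome of each step with positive charge. There are at most $(R+1)^t\beta^t$ descriptions. Knowing $X_0,\dots,X_d$, we can replay all steps from the description and recover the last column. ∎

We now prove Theorem 12.

*Proof:* If $|Y|=k$ and $|X|=k+t$, then $\operatorname{ed}(X,Y)\le t$ exactly when $Y\preceq X$. Theorem 4 with $q=2$ and $k=t^2$ therefore gives the lower bound.

Suppose that $X_0,\dots,X_d$ are shattered. Every ball in the family that contains $X_0$ has its center in $B_t(X_0)$. Its intersection with $\{X_1,\dots,X_d\}$ is determined by its radius and the vector in Lemma 13. Thus

$$2^d\le(t+1)(\kappa d^2t^7)^t,$$

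which gives $d=O(t\log t)$. ∎

## V. Other Balls and Applications

### A. Deletion Balls

We next reverse the roles of center and input. For $X\in\Sigma^k$, let $D(X)=\{Y:Y\preceq X\}$. These sets are the supersequence classifiers of [4].

**Theorem 14.** *For fixed $q\ge2$, the VC dimension of $\{D(X):X\in\Sigma^k\}$ is*

$$k\log q-O\!\left(\frac{k\log\log k}{\log k}\right).$$

*The lower bound is attained by inputs of a common length.*

*Proof:* There are $q^k$ centers, so the dimension is at most $k\log q$. For the lower bound we again use Lemma 7. This time a test accepts a single window, and the frames are combined by a disjunction.

Consider the sequences of length $r$ that begin with $12\cdots(q-1)$ and end in $0$. For some $\tau\le r$, at least $q^{r-q}/r$ of them contain exactly $\tau$ zeros. Call these *windows*. Set one window $w^*$ aside, let $\mathcal W$ consist of the others, and fix $w^\circ\in\mathcal W$. Put $s=r\tau$.

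For a frame filled with $w_1,\dots,w_W\in\mathcal W$, an index $i\in[W]$, and a window $\sigma$, define

$$U=(w^\circ)^r\,w_1\cdots w_W\,(w^\circ)^r,\qquad V=0^{\tau(r+i-1)}\,\sigma\,0^{\tau(W+r-i)}.$$

These sequences satisfy

$$V\preceq U\iff w_i=\sigma,\qquad V\preceq U0^s,\qquad V\preceq0^sU.\tag{4}$$

For the first statement, note that $U$ and $V$ contain the same number of zeros. Any embedding therefore matches their zeros in order. Since all windows end in zero, it embeds $\sigma$ into $w_i$, which forces $\sigma=w_i$. The converse is clear.

For the other two statements, note that every window contains every symbol. Hence $\sigma$ embeds into any $r$ consecutive windows. Use the $r$ windows that begin with $w_i$, or the $r$ windows that end with $w_i$. Fewer than $s$ zeros of $V$ are then left over, on the right or on the left, respectively.

Let $K=\lfloor k/(rW+3r^2+2)\rfloor$, and take the lists from Lemma 7. A filling gives frames $U_1,\dots,U_K$. A list gives sequences $V_1,\dots,V_K$ as above, where we use $(i,\sigma)=(1,w^*)$ in each frame in which the list has no pair. Put

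$$X=U_1\,10^s1\ \cdots\ U_K\,10^s1,\qquad Y=V_1\,1\ \cdots\ V_K\,1\ 0.$$

We claim that $Y\preceq X$ if and only if $V_j\preceq U_j$ for some $j$.

If there is no such $j$, then $V_j1\not\preceq U_j10^s$ for all $j$, by the first part of Claim 1. If $Y\preceq X$, repeated use of the second part would embed the final $0$ of $Y$ into the empty sequence. So $Y\not\preceq X$.

Suppose that $V_{j_0}\preceq U_{j_0}$. For $j<j_0$, embed $V_j1$ into $U_j10^s1$, using (4). Embed $V_{j_0}1$ into $U_{j_0}1$, which leaves $0^s1$ unused. For each $j>j_0$, use (4) to embed $V_j1$ into this leftover followed by $U_j1$, again leaving $0^s1$ unused. The last leftover supplies the final zero. This proves the claim.

Thus $Y\preceq X$ exactly when the filling meets the list. All inputs $Y$ have the same length and end in zero, so we may pad each $X$ with ones to length $k$. The number of shattered inputs is at least

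$$\frac kr\bigl(1-O(1/L)\bigr)\bigl(r\log q-O(\log L)\bigr),$$

as required. ∎

### B. Learning and Communication

A class of VC dimension $d$ can be learned in the realizable PAC model, with error $\varepsilon$ and confidence $1-\delta$, from $O((d+\log(1/\delta))/\varepsilon)$ examples, and this order is optimal [9]. By Theorem 12, learning an edit-distance ball of radius $t$ therefore has sample complexity

$$\Theta\!\left(\frac{t\log t+\log(1/\delta)}{\varepsilon}\right),$$

whatever the length of its center.

Suppose next that Alice holds a set from a class of VC dimension $d$, Bob holds a point, and Bob must decide membership from one message. With error probability at most $\varepsilon<1/2$, the message needs at least $(1-H_2(\varepsilon))\,d$ bits [11], [12]. Let Alice hold a sequence of length $k$. By Corollary 10 and Theorem 14, she must send at least

$$\bigl(1-H_2(\varepsilon)-o(1)\bigr)\,k\log q$$

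bits for Bob to decide whether her sequence is a subsequence of his. The same bound holds for deciding whether it is a supersequence. For small error, she can thus save almost nothing over sending her whole sequence.

## VI. Conclusion

We determined the VC dimension of insertion balls asymptotically over every fixed alphabet, whenever the radius and the center length both grow. As a consequence, subsequence classifiers attain the counting bound $k\log q$ to first order, and we proved the same for supersequence classifiers. We also showed that edit-distance balls of radius $t$ have dimension $\Theta(t\log t)$.

Two questions remain. Theorem 12 does not determine the leading constant for edit-distance balls, and we do not know whether it equals $1$, as it does for insertion balls. We also do not know the true order of the error term in Corollary 10 and Theorem 14.

## VII. Appendix

### A. Proof of Lemma 7

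We associate each local choice with several random cells and apply Hall's theorem, as in the analysis of multiple-choice hash tables [7]. The matching must exist for every outcome at once, and each list may use each frame only once.

*Proof:* Put

$$A=|\mathcal W|,\qquad N=KW,\qquad\varepsilon=1/L,\qquad C=2W,$$

$$\rho=\lfloor\log(A/7C)\rfloor,\qquad M=2^\rho C,\qquad G=\lfloor(1-\varepsilon)N\rfloor.$$

Then $A/14<M\le A/7$ and $\rho\le L/2$. For large $k$, we also have

$$M\le K,\qquad C/K\le\varepsilon/3,\qquad\varepsilon(C-2)/2\ge\rho+5,\qquad2^{6M}\ge4N.$$

Independently for each $g\in[G]$, choose a uniformly random sequence of $M$ cells lying in distinct frames. Cut it into $2^\rho$ sets $\Gamma(g,S)$ of size $C$, indexed by $S\subseteq[\rho]$. We show that the following two properties hold simultaneously with positive probability.

1. Every cell belongs to fewer than $6M$ of the sets $\Gamma(g,S)$.
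2. For all $S_1,\dots,S_G\subseteq[\rho]$, the sets $\Gamma(g,S_g)$ have a system of distinct representatives.

The number of sets containing a given cell is binomial, with mean $GM/N\le M$. It is at least $6M$ with probability at most $(e/6)^{6M}\le2^{-6M}$. Property 1 therefore fails with probability at most $1/4$.

If Property 2 fails, Hall's theorem gives $m\le G$ sets $\Gamma(g,S_g)$, with distinct indices $g$, that lie inside some set of $m$ cells. Fix these choices and put $\theta=m/N\le1-\varepsilon$. Reveal the $Cm$ relevant cells one at a time. Each is uniformly distributed over at least $W(K-C)$ cells. It therefore falls in the fixed set with conditional probability at most

$$\frac{\theta}{1-C/K}\le\theta(1+\varepsilon/2).$$

Taking the union bound over the choices, the failure probability for this $m$ is at most

$$\binom Gm2^{\rho m}\binom Nm\bigl(\theta(1+\varepsilon/2)\bigr)^{Cm}\le\Bigl[e^2(1+\varepsilon/2)^2\,2^\rho\bigl(\theta(1+\varepsilon/2)\bigr)^{C-2}\Bigr]^m.$$

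Since $\theta(1+\varepsilon/2)\le1-\varepsilon/2$, the bracket is at most $\tfrac94e^2\,2^\rho e^{-\rho-5}<1/8$. Summing over $m$, Property 2 fails with probability at most $1/7$. We may thus fix sets with both properties.

Reserve one value of $\mathcal W$ as a blank. Since $6M\le A-1$, at each cell we can assign distinct nonblank values to the pairs $(g,S)$ whose sets contain that cell.

For $(g,j)\in[G]\times[\rho]$, form a list as follows. For every $S$ containing $j$ and every cell of $\Gamma(g,S)$, include that cell together with the value assigned there to $(g,S)$. The cells associated with $g$ lie in distinct frames, so this is a valid list.

Given a subfamily $\mathcal T\subseteq[G]\times[\rho]$, put $S_g=\{j:(g,j)\in\mathcal T\}$. Choose distinct representatives of the sets $\Gamma(g,S_g)$. Fill the representative for $g$ with the value assigned there to $(g,S_g)$, and leave all other cells blank. This filling meets the list $(g,j)$ exactly when $j\in S_g$.

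Finally, the number of lists is

$$G\rho\ge(1-2/L)\,KW\bigl(\log A-O(\log L)\bigr)=KW\bigl(\log A-O(\log L)\bigr),$$

because $\log A\le L/2$. ∎
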